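\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Galg}{\mathbf{G}}
\newcommand{\Balg}{\mathbf{B}}
\newcommand{\Ualg}{\mathbf{U}}
\newcommand{\Valg}{\mathbf{V}}
\newcommand{\Palg}{\mathbf{P}}
\newcommand{\Lalg}{\mathbf{L}}
\newcommand{\Talg}{\mathbf{T}}
\newcommand{\Zalg}{\mathbf{Z}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Nn}{\operatorname{N}}
\newcommand{\Zz}{\operatorname{Z}}
\newcommand{\cyc}[1]{\langle\,#1\,\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ureg}{U_{\mathrm{reg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Comparing $p'$-characters]
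{Comparing the $p'$-characters of a finite reductive group and of a Borel
subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Brunat on the relative McKay
conjecture. Let $\Galg$ be a connected reductive group in good
characteristic $p$, with Frobenius map $F$. The theorem says that the
conjecture holds for $\Galg^F$ at $p$ when the group of $F$-coinvariants of
$\Zz(\Galg)/\Zz(\Galg)^{\circ}$ is trivial or of prime order. We induce one
virtual character of a Sylow $p$-subgroup both to $\Galg^F$ and to a Borel
subgroup. In each group it selects one $p'$-character from every orbit of
diagonal automorphisms, and two scalar products then give the theorem. No
character is parametrized, and neither Deligne-Lusztig theory nor the dual
group is used.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

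For a finite group $H$ and a prime $p$, write $\Irr_{p'}(H)$ for the set of
irreducible characters of $H$ whose degree is not divisible by $p$. If $\nu$
is a linear character of a central subgroup, write $\Irr_{p'}(H|\nu)$ for
those among them that lie over $\nu$. Let $S$ be a Sylow $p$-subgroup of $H$.
The McKay conjecture, now a theorem of Cabanes and Sp\"ath~\cite{CS}, is the
equality $|\Irr_{p'}(H)|=|\Irr_{p'}(\Nn_H(S))|$. Its relative form asks for
the same equality over each linear character of $\Zz(H)$. For quasi-simple
groups, this form is part of the inductive condition of Isaacs, Malle and
Navarro~\cite{IMN}.

We consider finite reductive groups at their defining prime, where the Sylow
normalizer is a Borel subgroup. Our purpose is to give a simple proof of the
following result of Brunat~\cite[Theorem 1.1]{Br}, in which
$\mathcal Z(\Galg)$ stands for $\Zz(\Galg)/\Zz(\Galg)^{\circ}$ and
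$H^1(F,\mathcal Z(\Galg))$ for its group of $F$-coinvariants.

\begin{theorem}\label{main}
Let $F$ be the Frobenius map of an $\F_q$-structure on a connected reductive
group $\Galg$, and let $\Balg$ be an $F$-stable Borel subgroup. Assume that
the characteristic $p$ is good for $\Galg$ and that the order of
$H^1(F,\mathcal Z(\Galg))$ is $1$ or a prime. Then
$$|\Irr_{p'}(\Galg^F|\nu)|=|\Irr_{p'}(\Balg^F|\nu)|
\qquad\text{for all }\nu\in\Irr(\Zz(\Galg^F)).$$
\end{theorem}

The proof in~\cite{Br} evaluates both sides. It uses the Deligne-Lusztig
parametrization of semisimple characters, a count of semisimple classes in
the dual group, the character sums computed in~\cite{DLM2} and the theory of
cuspidal Levi subgroups. Stronger results have since been obtained by
constructing bijections. Maslowski~\cite{Ma} labels the semisimple characters
by means of the Steinberg map of the dual group, and Sp\"ath~\cite{Sp}
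deduces the inductive McKay condition in defining characteristic. Farmar and
Taylor~\cite{FT} give a case-free construction for all finite reductive
groups, based on a description of the invariants of the Weyl group.

The closest earlier work is that of Evseev~\cite[Section 5]{Ev}. He uses
Gelfand-Graev characters to relate characters of $\Galg^F$ to characters of
$\Balg^F$ without explicit computations, so the plan of comparing instead of
counting should be credited to him. We know that section only in outline. It
may well contain the comparison of scalar products in Lemma~\ref{isometry},
and we claim no priority for this step.

The simplification proposed here is that the characters need not be described
on either side. Proposition~\ref{transversal} treats $\Galg^F$ and $\Balg^F$
by one short argument. It replaces the parametrization of the semisimple
characters, their identification with the $p'$-characters, Lusztig's theorem
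on multiplicity-free restriction, and the determination of the
$p'$-characters of $\Balg^F$. Apart from elementary character theory and the
basic structure of reductive groups, we use only four textbook facts, stated
below as (F1)--(F4). These are the facts on which the classical treatment of
groups with connected center already rests; see~\cite[Chapter 8]{Ca}.

Section~\ref{sec:reg} introduces diagonal automorphisms and regular unipotent
elements. In Section~\ref{sec:gg} we recall the formula for the dual of a
Gelfand-Graev character and prove Proposition~\ref{transversal}. In
Section~\ref{sec:center} we fix a central character and deduce
Theorem~\ref{main}. The same proof works whenever $H^1(F,\mathcal Z(\Galg))$
is cyclic; see Remark~\ref{cyclic}.

\section{Diagonal automorphisms and regular unipotent elements}\label{sec:reg}

From now on $p$ is good for $\Galg$. Let $\Ualg$ be the unipotent radical of
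$\Balg$ and let $\Talg$ be an $F$-stable maximal torus of $\Balg$. Groups of
$F$-fixed points are denoted by the corresponding italic letters, so that
$G=\Galg^F$ and $B=U\rtimes T$. We put $Z=\Zz(G)$, which equals
$\Zz(\Galg)^F$ by~\cite[3.6.8]{Ca}. The letter $H$ will stand for either of
the groups $G$ and $B$.

\subsection{Diagonal automorphisms}
Embed $\Galg$, compatibly with $F$, in a connected reductive group
$\wt\Galg=\Galg\wt\Zalg$ whose center $\wt\Zalg$ is connected;
see~\cite[p.~139]{DM}. Put $\wt\Talg=\Talg\wt\Zalg$ and
$\wt\Balg=\Balg\wt\Zalg$. Then $H$ is normal in $\wt H=H\wt T$. The abelian
$p'$-group
$$A=\wt T/T\wt Z$$
acts on $\Irr(H)$ by conjugation. Its orbits are those of $\wt H$, and it
preserves $\Irr_{p'}(H|\nu)$ for every $\nu\in\Irr(Z)$.

If $t\in\Talg$ and $z\in\wt\Zalg$ have their product in $\wt T$, then
$t^{-1}F(t)=zF(z)^{-1}$ lies in $\Talg\cap\wt\Zalg=\Zz(\Galg)$. By Lang's
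theorem in the connected groups $\Talg$, $\wt\Zalg$ and $\Zz(\Galg)^{\circ}$,
sending $tz$ to the class of this element gives an isomorphism
\begin{equation}\label{eq:A}
A\simeq H^1(F,\mathcal Z(\Galg)).
\end{equation}

\subsection{Regular unipotent elements}
We need two results, due to Steinberg and to Springer respectively.
\begin{itemize}
\item[(F1)] An element of $\Ualg$ is regular if and only if its component in
every simple root subgroup is non-trivial. In that case $\Balg$ is the only
Borel subgroup of $\Galg$ containing it~\cite[14.14]{DM}.
\item[(F2)] As $p$ is good and $\wt\Zalg$ is connected, the regular unipotent
elements of $\wt G$ form a single conjugacy class~\cite[14.25]{DM}.
\end{itemize}
Let $\Ureg$ be the set of regular elements of $U$. It is stable under
$\wt B$. Since the normalizer of $\Balg$ in $\wt G$ is $\wt B$, (F1) shows
that
\begin{equation}\label{eq:TI}
g\in\wt G\ \text{ and }\ {}^g\Ureg\cap\Ureg\neq\emptyset
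\quad\Longrightarrow\quad g\in\wt B.
\end{equation}
By (F2) it follows that $\Ureg$ is a single conjugacy class of $\wt B$.

Let $\mathcal O$ be the set of orbits of $F$ on the simple roots, and let
$\Ualg_0$ be the product of the root subgroups of the non-simple positive
roots. Grouping the simple root subgroups by orbits gives
$$U/U_0=\prod_{\omega\in\mathcal O}X_{\omega},\qquad
X_{\omega}\simeq(\F_{q^{|\omega|}},+),$$
and each factor is stable under $\wt B$. By (F1), an element of $U$ is regular
exactly when all its components in this product are non-trivial.

For each $\omega$ choose a non-trivial linear character $\phi_{\omega}$ of
$X_{\omega}$, and regard it as a character of $U$. For $J\subseteq\mathcal O$
put $\phi_J=\prod_{\omega\in J}\phi_{\omega}$. We define virtual characters of
$U$ and $H$ by
$$\delta=\prod_{\omega\in\mathcal O}(1_U-\phi_{\omega})
=\sum_{J\subseteq\mathcal O}(-1)^{|J|}\phi_J
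\qquad\text{and}\qquad\theta_H=\Ind_U^H(\delta).$$
The product and the sum show, respectively, that
\begin{equation}\label{eq:delta}
\delta\text{ vanishes outside }\Ureg
\qquad\text{and}\qquad\cyc{1_U,\delta}_U=1.
\end{equation}

\section{Gelfand-Graev characters and $p'$-characters}\label{sec:gg}

\subsection{The dual of a Gelfand-Graev character}
Put $\phi=\phi_{\mathcal O}$, and let $\Gamma=\Ind_U^G(\phi)$ be the
corresponding Gelfand-Graev character. For $J\subseteq\mathcal O$, let
$\Lalg_J$ be the standard Levi subgroup whose simple roots are those lying in
the orbits of $J$. The two remaining facts are the multiplicity one theorem
of Gelfand-Graev, Yokonuma and Steinberg, and the duality theorem of Alvis,
Curtis and Kawanaka.
\begin{itemize}
\item[(F3)] The character $\Ind_U^{\wt G}(\phi)$ is multiplicity
free~\cite[8.1.3]{Ca}.
\item[(F4)] Harish-Chandra induction $R_L^G$ and restriction ${}^*\!R_L^G$ of
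characters do not depend on the parabolic subgroup used to define them, and
$$D=\sum_{J\subseteq\mathcal O}(-1)^{|J|}R_{L_J}^G\circ{}^*\!R_{L_J}^G$$
permutes $\Irr(G)$ up to signs~\cite[Chapters 6 and 8]{DM}.
\end{itemize}
The map $D$ commutes with the action of $A$, because $\wt T$ normalizes the
standard parabolic and Levi subgroups.

The next lemma is also classical. It comes from Rodier's theorem on the
Harish-Chandra restriction of $\Gamma$; see~\cite[Section 2]{DLM}
and~\cite[14.32, 14.33]{DM}. We include the usual proof, since $G$ may have
several Gelfand-Graev characters and we need the exact formula.

\begin{lemma}\label{dual}
We have $D(\Gamma)=\theta_G$.
\end{lemma}

\begin{proof}
Fix $J$ and put $\Lalg=\Lalg_J$. Let $\Palg=\Lalg\Valg$ be the standard
parabolic subgroup with Levi complement $\Lalg$, and let
$\Palg^-=\Lalg\Valg^-$ be the opposite one. Computed with $\Palg^-$, the
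character ${}^*\!R_L^G(\Gamma)$ is afforded by left translation on the space
of functions $f:G\to\C$ such that
$$f(vgu)=\phi(u)^{-1}f(g)\qquad(v\in V^-,\ g\in G,\ u\in U).$$

By the Bruhat decomposition, every double coset in $P^-\backslash G/U$
contains an element $n\in\Nn_{\Galg}(\Talg)^F$ whose image $w$ in the Weyl
group is such that $w^{-1}$ keeps the positive roots of $\Lalg$ positive.
Suppose that $w\neq1$, and take a simple root $\alpha$ with $w(\alpha)<0$.
Then $w(\alpha)$ is not a root of $\Lalg$, so it is a root of $\Valg^-$. As
$w$ is $F$-stable, the same holds for all roots in the orbit $\omega$ of
$\alpha$, and hence for all positive roots of $\Lalg_{\{\omega\}}$. Thus $n$
conjugates $U\cap L_{\{\omega\}}$ into $V^-$. The group
$U\cap L_{\{\omega\}}$ maps onto $X_{\omega}$, so it contains an $x$ with
$\phi(x)\neq1$. For $y\in P^-$ we have $ynx\in V^-yn$, whence
$f(yn)=f(ynx)=\phi(x)^{-1}f(yn)$ and $f(yn)=0$.

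So every $f$ is supported on $P^-U$. Since $P^-\cap U=L\cap U$, restricting
the functions to $L$ gives
${}^*\!R_L^G(\Gamma)=\Ind_{L\cap U}^L(\phi|_{L\cap U})$. Now $\phi_J$ agrees
with $\phi$ on $L\cap U$ and is trivial on $V$. Computing $R_L^G$ with
$\Palg$, we get $R_L^G({}^*\!R_L^G(\Gamma))=\Ind_U^G(\phi_J)$. It remains to
take the alternating sum over $J$.
\end{proof}

\subsection{Orbits of $p'$-characters}

\begin{proposition}\label{transversal}
For $H=G$ and for $H=B$, there are a set $\mathcal R_H$ of representatives of
the $A$-orbits on $\Irr_{p'}(H)$ and signs $\varepsilon_{\chi}=\pm1$ such that
$$\theta_H=\sum_{\chi\in\mathcal R_H}\varepsilon_{\chi}\,\chi.$$
\end{proposition}

\begin{proof}
Call a virtual character of $H$ \emph{reduced} if it is a sum, with signs, of
irreducible characters from pairwise distinct $A$-orbits. Characters in the
same orbit induce the same character of $\wt H$. Hence a character of $H$ is
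reduced as soon as its induction to $\wt H$ is multiplicity free.

By (F3), $\Gamma$ is therefore reduced. So is $\theta_G=D(\Gamma)$, because
$D$ is an $A$-equivariant signed permutation of $\Irr(G)$. Likewise each
$\Ind_U^B(\phi_J)$ is reduced: the character $\Ind_U^{\wt B}(\phi_J)$ is
multiplicity free, since its restriction to the abelian group $\wt T$ is the
regular character. The $\phi_J$ are pairwise non-conjugate under $\wt B$, so
by Clifford's theorem different sets $J$ involve different orbits. Thus
$\theta_B$ is reduced as well.

It remains to see which orbits occur in $\theta_H$. Let $\Omega$ be the orbit
of $\chi\in\Irr(H)$, let $\sigma$ be the sum of its elements, and let
$u\in\Ureg$. The character $\sigma$ is $\wt B$-invariant, hence constant on
$\Ureg$. Frobenius reciprocity and~\eqref{eq:delta} give
$$\cyc{\sigma,\theta_H}_H=\cyc{\Res_U^H(\sigma),\delta}_U=\sigma(u).$$
As $\theta_H$ is reduced, $\sigma(u)$ is $\pm1$ if $\Omega$ occurs in
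$\theta_H$ and is $0$ otherwise. Since $u$ is a $p$-element, this integer
satisfies
\begin{equation}\label{eq:cong}
\sigma(u)\equiv\sigma(1)=|\Omega|\,\chi(1)\pmod p.
\end{equation}
Finally $|\Omega|$ divides $|A|$, which is prime to $p$. So $\Omega$ occurs if
and only if $p$ does not divide $\chi(1)$.
\end{proof}

\begin{remark}
For $H=G$ the statement is known, and it is usually derived from the
Deligne-Lusztig description of the constituents of $\Gamma$;
see~\cite[14.49]{DM}. Detecting $p'$-degrees by a congruence at a regular
unipotent element is an idea of Green, Lehrer and Lusztig~\cite{GLL}. The
descent of multiplicity one to a subgroup is also a familiar device;
compare~\cite[Lemma 2.5]{FT}.
\end{remark}

\section{Characters lying over a character of the center}\label{sec:center}

Fix $\nu\in\Irr(Z)$. We have $ZU=Z\times U$, and we put
$$\theta_{H,\nu}=\Ind_{ZU}^H(\nu\otimes\delta)
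\qquad\text{and}\qquad
n_H(a)=\cyc{\theta_{H,\nu},{}^a\theta_{H,\nu}}_H\quad(a\in A).$$
All constituents of $\theta_{H,\nu}$ lie over $\nu$, and summing over $\nu$
gives $\theta_H$. So $\theta_{H,\nu}$ is the part of $\theta_H$ lying over
$\nu$. For $\chi,\chi'\in\mathcal R_H$, the equality $\chi={}^a\chi'$ forces
$\chi=\chi'$. Proposition~\ref{transversal} therefore gives
\begin{equation}\label{eq:fix}
n_H(a)=\bigl|\{\chi\in\mathcal R_H\cap\Irr_{p'}(H|\nu)\ :\
{}^a\chi=\chi\}\bigr|.
\end{equation}

We compare these numbers by the classical argument for trivial intersection
sets~\cite[Chapter 7]{Is}.

\begin{lemma}\label{isometry}
For every $a\in A$ we have $n_G(a)=n_B(a)$.
\end{lemma}

\begin{proof}
The set $Y=Z\Ureg$ is stable under $\wt B$. By~\eqref{eq:delta}, both
$\theta_{B,\nu}$ and ${}^a\theta_{B,\nu}$ vanish outside $Y$. If $g\in G$
conjugates some $y\in Y$ into $Y$, then $g\in B$, by~\eqref{eq:TI} applied to
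the unipotent part of $y$. The formula for an induced class function now shows
that $\theta_{G,\nu}=\Ind_B^G(\theta_{B,\nu})$ agrees with $\theta_{B,\nu}$ on
$Y$. Since ${}^a\theta_{G,\nu}=\Ind_B^G({}^a\theta_{B,\nu})$, Frobenius
reciprocity yields
\[
n_G(a)=\cyc{\Res_B^G(\theta_{G,\nu}),{}^a\theta_{B,\nu}}_B
=\cyc{\theta_{B,\nu},{}^a\theta_{B,\nu}}_B=n_B(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{eq:A}, the order $\ell$ of $A$ is $1$ or a prime. Let $a$ generate
$A$. By~\eqref{eq:fix}, the set $\Irr_{p'}(H|\nu)$ consists of $n_H(1)$
orbits, of which $n_H(a)$ are fixed points. The other orbits have length
$\ell$, so
$$|\Irr_{p'}(H|\nu)|=n_H(a)+\ell\,\bigl(n_H(1)-n_H(a)\bigr).$$
By Lemma~\ref{isometry}, the right-hand side is the same for $H=G$ and for
$H=B$.
\end{proof}

\begin{remark}\label{cyclic}
The hypothesis on $|A|$ was used only in this last proof, and it is enough
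that $A$ be cyclic. Let $m_H(K)$ be the number of orbits on
$\Irr_{p'}(H|\nu)$ with stabilizer $K\leq A$. If $a$ generates $K$,
then~\eqref{eq:fix} reads $n_H(a)=\sum_{K'\supseteq K}m_H(K')$.
Lemma~\ref{isometry} and descending induction on $K$ give $m_G(K)=m_B(K)$ for
all $K$. Hence there is an $A$-equivariant bijection
$\Irr_{p'}(G|\nu)\to\Irr_{p'}(B|\nu)$. By~\eqref{eq:cong}, any such bijection
preserves degrees modulo $p$ up to sign.
\end{remark}

\begin{remark}
The argument does not extend to non-cyclic $A$, for which we refer
to~\cite{Ma,FT}. For the Klein four-group, compare a set made of one fixed
point and two regular orbits with a set made of three orbits of length two
with distinct stabilizers. Both give $n(1)=3$ and $n(a)=1$ for $a\neq1$, but
they have $9$ and $6$ elements.
\end{remark}

\end{document}
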